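\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[A counting proof that the typical transformation is not an IET]{A counting proof that the typical measure preserving transformation is not an interval exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

How much of ergodic theory is represented by one concrete family of examples? To make the question precise, one must say when an example represents a system, and when a collection of systems is large. For the first we use isomorphism: measure preserving transformations $T$ and $S$ are \emph{isomorphic} if $\phi\circ T=S\circ\phi$ for some invertible, bimeasurable, measure preserving map $\phi$. Null sets are ignored throughout.

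For the second we use Baire category. Write $\lambda$ for Lebesgue measure on $[0,1)$, and $\mathcal{X}$ for the set of invertible, bimeasurable, $\lambda$-preserving maps of $[0,1)$. In the \emph{weak topology}, a base of neighborhoods of $S\in\mathcal{X}$ is given by
$$N(S,\mathcal{E},\epsilon)=\{R\in\mathcal{X}:\lambda(RE\,\Delta\, SE)<\epsilon\text{ for all }E\in\mathcal{E}\},$$
where $\mathcal{E}$ is a finite family of measurable sets and $\epsilon>0$. This topology is Polish \cite{halmos}, and a property is \emph{typical} when the maps that have it include a dense $G_\delta$ set.

Our examples are the \emph{interval exchange transformations} (IETs): the bijections of $[0,1)$ that act by a translation on each piece of a finite partition into intervals $[a,b)$. We give a short proof of the following theorem of Chaika and Davis \cite{CD}.

\begin{thm}\label{thm:main}
There is a dense $G_\delta$ subset of $\mathcal{X}$, no element of which is isomorphic to an IET.
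\end{thm}

Chaika and Davis use Halmos's conjugacy lemma to show that the typical transformation mixes over very long stretches of time, and they rule this out for IETs by locating partial rigidity times. Ryzhikov \cite{ryz1,ryz2} found two shorter proofs. The first replaces their estimates by Katok's partial rigidity theorem \cite{katok} and a compactness argument. The second uses the density of the conjugates of a Bernoulli shift to show that a variant of sequence entropy is typically infinite, and then chooses the variant to vanish on a given compact family of zero entropy maps. The theorem can also be deduced from Adams's result that upper slow entropy is typically infinite \cite{adams}, which is proved by cutting and stacking.

The proof below uses no theorem about dynamics. In particular it needs no Rokhlin towers, conjugacy lemma, first return maps or entropy, and no compactness of families of IETs. It uses Baire's theorem in $\mathcal{X}$, the isomorphism theorem for measure spaces, and approximation by step functions.

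Let $\xi(x)=\lfloor 9x\rfloor$ be the first digit of $x$ in base $9$.

\begin{defin}
For $S\in\mathcal{X}$ and $n\geq1$, let
$$w_n^S(x)=\big(\xi(x),\ \xi(S^nx),\ \xi(S^{2n}x),\ \ldots,\ \xi(S^{(n-1)n}x)\big).$$
We call $S$ \emph{$n$-diffuse} if $\lambda\{x:w_n^S(x)=w\}<8^{-n}$ for every word $w\in\{0,\ldots,8\}^n$.
\end{defin}

\begin{prop}\label{prop:typical}
The set $G$ of those $S\in\mathcal{X}$ that are $n$-diffuse for infinitely many $n$ is a dense $G_\delta$ set.
\end{prop}

\begin{prop}\label{prop:iet}
If $S\in\mathcal{X}$ is isomorphic to an IET, then $S$ is $n$-diffuse for only finitely many $n$.
\end{prop}

Three ideas are borrowed. Near independence along arithmetic progressions is what drives Ryzhikov's second proof, which is the closest to ours. Counting words while allowing a proportion of errors is the idea behind the slow entropy of Katok and Thouvenot \cite{KT} and Ferenczi \cite{ferenczi}, and it is combined with Baire category in \cite{adams}. Joining independent orbit segments is a classical way to perturb a stationary process; see Parthasarathy \cite{partha}. The simplification here is that a finite version of this perturbation, given by one formula, makes the digits exactly independent, starting from an arbitrary $S$. One fixed partition and a crude count then suffice.

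\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:typical} and \ref{prop:iet}]
The set $G$ is a dense $G_\delta$ by Proposition \ref{prop:typical}, and none of its elements is isomorphic to an IET by Proposition \ref{prop:iet}.
\end{proof}

\section{Proof of Proposition \ref{prop:typical}}

Let $U_n$ be the set of $n$-diffuse elements of $\mathcal{X}$. We show that $U_n$ is open, and that each nonempty open set meets $U_n$ for all large $n$.

\begin{lem}\label{lem:open}
The set $U_n$ is open.
\end{lem}

\begin{proof}
Fix $S\in\mathcal{X}$, a measurable set $E$ and $m\geq0$, and put $E_j=S^{-j}E$. The triangle inequality along the sets $R^{-(m-j)}E_j$, $0\leq j\leq m$, gives
$$\lambda(R^{-m}E\,\Delta\,S^{-m}E)\leq\sum_{j=1}^m\lambda(RE_j\,\Delta\,SE_j),$$
which tends to $0$ as $R\to S$. So for each of the finitely many words $w=(w_0,\ldots,w_{n-1})$, the measure of $\{w_n^S=w\}=\bigcap_{k}S^{-kn}\{\xi=w_k\}$ is continuous in $S$.
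\end{proof}

To perturb $S$, we run $n$ independent copies of it and watch one at a time, moving on to the next copy every $n$ steps. To put the resulting system on $[0,1)$ we use the isomorphism theorem \cite[Theorem 17.41]{kechris}: \emph{between any two standard Borel spaces with nonatomic measures of the same finite positive mass, there is a measure preserving Borel isomorphism.}

\begin{lem}\label{lem:dense}
The neighborhood $N(S,\mathcal{E},\epsilon)$ meets $U_n$ whenever $n>1/\epsilon$.
\end{lem}

\begin{proof}
Let $\mu$ be the uniform probability measure on $\Omega=[0,1)^n\times\mathbb{Z}/n\mathbb{Z}$. For $\omega=(x_0,\ldots,x_{n-1};t)\in\Omega$, put $\pi\omega=x_0$ and
$$Q\omega=\begin{cases}(Sx_0,Sx_1,\ldots,Sx_{n-1};\,t+1)&\text{if }t\neq0,\\
(Sx_1,\ldots,Sx_{n-1},Sx_0;\,t+1)&\text{if }t=0.\end{cases}$$
The map $Q$ is invertible and preserves $\mu$. It rotates the coordinates exactly once in any $n$ consecutive steps, so
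\begin{equation}\label{eq:copies}
\pi Q^{kn}\omega=S^{kn}x_k\qquad\text{for }0\leq k<n.
\end{equation}

Let $\mathcal{P}$ be the finite partition of $[0,1)$ generated by the level sets of $\xi$ and the sets $E$ and $SE$ for $E\in\mathcal{E}$. We have $\mu(\pi^{-1}P)=\lambda(P)$ for each $P\in\mathcal{P}$. Applying the isomorphism theorem to each piece of positive measure, we get an isomorphism $\psi:(\Omega,\mu)\to([0,1),\lambda)$ with $\psi^{-1}P=\pi^{-1}P$ for all $P\in\mathcal{P}$. Let $R=\psi Q\psi^{-1}\in\mathcal{X}$.

Since $\xi\circ\psi=\xi\circ\pi$, equation \eqref{eq:copies} says that the digits of $w_n^R(\psi\omega)$ are $\xi(S^{kn}x_k)$, $0\leq k<n$. These are independent and uniformly distributed. Thus every word has measure $9^{-n}$, and $R\in U_n$.

Since $\pi Q\omega=S\pi\omega$ unless $t=0$, each $E\in\mathcal{E}$ satisfies
$$\lambda(RE\,\Delta\,SE)=\mu\big(\pi^{-1}E\ \Delta\ Q^{-1}\pi^{-1}(SE)\big)\leq\mu\{t=0\}=\frac1n<\epsilon.$$
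Thus $R\in N(S,\mathcal{E},\epsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
For every $m$, the set $\bigcup_{n\geq m}U_n$ is open by Lemma \ref{lem:open} and dense by Lemma \ref{lem:dense}. Baire's theorem now applies to $G=\bigcap_m\bigcup_{n\geq m}U_n$.
\end{proof}

\section{Proof of Proposition \ref{prop:iet}}

Observed through a step function, an IET produces few words. We recall the proof of this well known fact, and then check that changing half of the digits still leaves far fewer than $8^n$ words.

\begin{lem}\label{lem:linear}
Let $T$ be an IET and $g$ a step function on $[0,1)$. There is a constant $C$ such that, for all $m\geq1$, the map $x\mapsto(g(x),g(Tx),\ldots,g(T^{m-1}x))$ takes at most $Cm$ values.
\end{lem}

\begin{proof}
Let $D$ consist of $0$ and the discontinuities of $T$ and of $g$. The set $\bigcup_{i=0}^{m-1}T^{-i}D$ has at most $m\cdot\#D$ points, and its complement consists of the same number of open intervals. If $J$ is one of these, then $T^iJ$ misses $D$ for $0\leq i<m$. On an interval that misses $D$, the map $T$ is a translation and $g$ is constant. By induction, each of these sets $T^iJ$ is an interval on which $g$ is constant. So $C=2\cdot\#D$ works.
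\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iet}]
Suppose that $\phi\circ T=S\circ\phi$, where $T$ is an IET and $\phi$ preserves $\lambda$. Let $f=\xi\circ\phi$. Approximating the nine level sets of $f$ by finite unions of intervals, choose a step function $g$ with $\lambda\{f\neq g\}<\frac14$. Let $C$ be given by Lemma \ref{lem:linear}.

Assume that $S$ is $n$-diffuse, and compare the words
$$u(x)=\big(f(T^{kn}x)\big)_{0\leq k<n}\qquad\text{and}\qquad v(x)=\big(g(T^{kn}x)\big)_{0\leq k<n}.$$
Because $T$ preserves $\lambda$, they differ on average in fewer than $n/4$ places. By Markov's inequality, the set $Y$ of those $x$ for which they differ in at most $n/2$ places has measure at least $\frac12$. For $x\in Y$, the word $u(x)$ is determined by
\begin{itemize}
\item the word $v(x)$: at most $Cn^2$ choices, by Lemma \ref{lem:linear} with $m=n^2$;
\item the set of places where $u(x)$ and $v(x)$ differ: at most $2^n$ choices;
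\item the digits of $u(x)$ in those places: at most $9^{n/2}=3^n$ choices.
\end{itemize}
But $u(x)=w_n^S(\phi x)$, so $u$ takes each value on a set of measure less than $8^{-n}$. Therefore
$$\frac12\leq\lambda(Y)\leq Cn^2\cdot2^n\cdot3^n\cdot8^{-n}=Cn^2\left(\frac34\right)^n.$$
As $C$ does not depend on $n$, this holds for only finitely many $n$.
\end{proof}

Note that $\phi$ was never inverted, so no element of $G$ is even a factor of an IET.

\begin{thebibliography}{99}

\bibitem{adams} T. Adams, \emph{Genericity and rigidity for slow entropy transformations}, arXiv:2006.15462 (2020).

\bibitem{CD} J. Chaika and D. Davis, \emph{The typical measure preserving transformation is not an interval exchange transformation}, arXiv:1812.10425 (2018).

\bibitem{ferenczi} S. Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. \textbf{100} (1997), 189--207.

\bibitem{halmos} P. R. Halmos, \emph{Lectures on Ergodic Theory}, Mathematical Society of Japan, Tokyo, 1956.

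\bibitem{katok} A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980), 301--310.

\bibitem{KT} A. Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 323--338.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{partha} K. R. Parthasarathy, \emph{On the category of ergodic measures}, Illinois J. Math. \textbf{5} (1961), 648--656.

\bibitem{ryz1} V. V. Ryzhikov, \emph{Entropy invariants of generic actions}, arXiv:2007.09663 (2020).

\bibitem{ryz2} V. V. Ryzhikov, \emph{Compact families and typical entropy invariants of measure-preserving actions}, Trans. Moscow Math. Soc. \textbf{82} (2021), 117--123.

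\end{thebibliography}

\end{document}
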